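\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\ckpp}{c_{KPP}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newenvironment{proof}[1][Proof]{\medskip\noindent{\sc #1.} }{\hfill$\square$\medskip}
\newcommand{\bio}{\medskip\noindent{\bf Biological interpretation.} }

\begin{document}

\title{\bf Fisher-KPP propagation along a line with fast diffusion: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Berestycki, Roquejoffre and Rossi on the spreading speed in a half-plane bounded by a line with fast diffusion, including the threshold for enhancement and the large diffusion limit. The lower bound comes from an explicit real subsolution: an exponential times a polynomial bump, slanted in the plane and shifted on the line. The slant and the shift are read off the Lagrange conditions of a minimisation in three real variables. Apart from calculus, only the classical maximum principle is used.
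\end{abstract}

\section{The model}

Roads and rivers can carry an invading species far ahead of where its own dispersal would take it. To quantify this, Berestycki, Roquejoffre and Rossi \cite{BRR} coupled a population of density $v$, which diffuses and reproduces in a field $\Omega=\R\times(0,+\infty)$, with a population of density $u$, which diffuses on the road bounding the field but does not reproduce there. With the exchange rate from field to road normalised to $1$, as in \cite{BRR}, their system is
\begin{equation}\label{model}
\begin{cases}
\partial_t u-D\partial_{xx}u=v(x,0,t)-\mu u & x\in\R,\ t>0\\
\partial_t v-d\Delta v=f(v) & (x,y)\in\Omega,\ t>0\\
-d\partial_y v(x,0,t)=\mu u-v(x,0,t) & x\in\R,\ t>0.
\end{cases}
\end{equation}
Here $D\ge0$ and $d,\mu>0$. The function $f$ is continuous on $[0,+\infty)$, of class $C^1$ on $[0,1]$, and
\[
f(0)=f(1)=0,\qquad 0<f(s)\le f'(0)s\ \text{ in }(0,1),\qquad f<0\ \text{ in }(1,+\infty).
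\]
Solutions are taken in the class where \cite{BRR} poses the Cauchy problem: classical, nonnegative, bounded, and continuous up to $t=0$. We write $r:=f'(0)$, $\ckpp:=2\sqrt{dr}$, and
\begin{equation}\label{cstar}
c_*:=\min_{\alpha>0,\ \beta\ge0}\ \frac1\alpha\max\Big\{r+d\alpha^2+d\beta^2,\ D\alpha^2-\frac{\mu d\beta}{1+d\beta}\Big\}.
\end{equation}
The minimum is attained, since $(r+d\alpha^2+d\beta^2)/\alpha$ has compact sublevel sets. We shall prove the main result of \cite{BRR}, in the following form.

\begin{theorem}\label{main}
(i) Spreading. Let $(u,v)$ be a solution of \eqref{model} whose initial datum is compactly supported and not identically zero.
\begin{itemize}
\item If $c>c_*$, then $\displaystyle\lim_{t\to+\infty}\ \sup_{|x|\ge ct,\ y\ge0}(u+v)=0$.
\item If $0\le c<c_*$ and $Y>0$, then
$\displaystyle\lim_{t\to+\infty}\ \sup_{|x|\le ct,\ 0\le y\le Y}\big(|u-1/\mu|+|v-1|\big)=0$.
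\end{itemize}
(ii) The speed. Fix $d$, $\mu$ and $f$.
\begin{itemize}
\item If $D\le2d$, then $c_*=\ckpp$.
\item If $D>2d$, then $c_*>\ckpp$. As $D\to+\infty$, the ratio $c_*/\sqrt D$ tends to a positive real number.
\end{itemize}
\end{theorem}

The difficulty is the lower bound when $D>2d$. In \cite{BRR} it is obtained by truncating the field to a strip, finding complex exponential solutions by Rouch\'e's theorem, and analysing the positivity sets of their real parts; see also \cite{BRR2}. Convergence to the steady state is then derived by passing to the limit in auxiliary solutions and classifying the stationary limits. Giletti, Monsaingeon and Zhou \cite{GMZ} and Zhang \cite{Z} treat periodic media through principal eigenvalues in strips of increasing width, combined in \cite{Z} with the theory of monotone dynamical systems. Henderson and Lam \cite{HL} gave a different proof, based on flux-limited viscosity solutions of a Hamilton-Jacobi equation. Formula \eqref{cstar} is not new: it restates the algebraic system of \cite{BRR}, and up to normalisation the minimum over $\beta$ of the maximum in it is the road Hamiltonian of \cite{HL}.

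The proof below needs no strip, complex exponent, eigenvalue theory, parabolic estimate or Liouville theorem, and it introduces no auxiliary solution. The given solution is only compared with explicit functions. An exponential is a supersolution when three algebraic inequalities hold. When they cannot hold together, we minimise the largest of the three defects. The minimiser, together with its Lagrange conditions, yields a compactly supported subsolution (Lemmas \ref{lagrange} and \ref{fast}).

Some ingredients are borrowed. The exponential supersolutions are those of \cite{BRR}. Giving each component of a subsolution its own spatial shift is an idea from the theory of monotone recursions \cite{Lui,W,LZ}, where it is applied to damped sine waves built on principal eigenfunctions. The squared paraboloid is a classical barrier, and the use of a travelling compactly supported subsolution follows the scheme of Aronson and Weinberger \cite{AW}.

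\section{The Cauchy problem}

From now on $(u,v)$ is as in Theorem \ref{main}, and $w:=\mu u$. The pair $(w,v)$ solves the following system, with $f(v)$ in place of $\rho v$:
\begin{equation}\tag{$L_\rho$}
\begin{cases}
\partial_t w-D\partial_{xx}w=\mu\,(v(x,0,t)-w)\\
\partial_t v-d\Delta v=\rho v\\
-d\partial_y v(x,0,t)=w-v(x,0,t).
\end{cases}
\end{equation}
Let $\rho\in\R$. A {\em supersolution} of $(L_\rho)$ is a smooth pair satisfying the three relations with $\ge$. A {\em subsolution} is a continuous pair $(W,V)$ which, after the initial time, satisfies classically the first relation with $\le$ {\em where $W>0$}, and the other two with $\le$ {\em where $V>0$}. Nothing is required at other points.

\begin{proposition}\label{mp}
A subsolution $(W,V)$ of $(L_\rho)$ on a time interval $[s,T]$, bounded from above and nonpositive at time $s$, is nonpositive on $[s,T]$.
\end{proposition}

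\begin{proof}
Take $K>\max(2D+\mu,\,2d+\rho)$ and $\e>0$, and set
\[
B_1:=\e e^{Kt}(1+x^2),\qquad B_2:=\e e^{Kt}(2+x^2+y^2).
\]
It suffices to show that $W<B_1$ and $V<B_2$. Otherwise, since $W$ and $V$ are bounded from above, there is a first time of contact $t>s$. If $W=B_1$ at the contact point, then
\[
\partial_tW-D\partial_{xx}W\ge(K-2D)\e e^{Kt}>\mu(B_2|_{y=0}-B_1)\ge\mu(V|_{y=0}-W).
\]
If $V=B_2$ at a point with $y>0$, then $\partial_tV-d\Delta V\ge(K-2d)V>\rho V$. If $V=B_2$ at a point with $y=0$, then $-d\partial_yV\ge0>B_1-B_2\ge W-V$. Each case contradicts the definition of a subsolution.
\end{proof}

\begin{corollary}\label{below}
Assume that $f(\xi)\ge\rho\xi$ for $\xi\in[0,\theta]$. Let $(\ul w,\ul v)$ be a bounded subsolution of $(L_\rho)$ on $[s,T]$ with $\ul v\le\theta$. If $(\ul w,\ul v)\le(w,v)$ at time $s$, then this holds on $[s,T]$.
\end{corollary}

\begin{proof}
Where $\ul w>w$ we have $\ul w>0$. Where $\ul v>v$ we have $0\le v<\ul v\le\theta$, so $f(v)\ge\rho v$. Hence Proposition \ref{mp} applies to $(\ul w-w,\ul v-v)$.
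\end{proof}

\begin{lemma}\label{positive}
For $t>0$, we have $w>0$ in $\R$ and $v>0$ in $\ol\Omega$.
\end{lemma}

\begin{proof}
As $v$ is bounded and nonnegative, $\partial_tv-d\Delta v+Kv\ge0$ for some $K$. If $v$ vanished at a point of $\Omega$ at a time $t_0>0$, the strong maximum principle \cite[Chapter 3]{PW} would give $v\equiv0$ for $t\le t_0$. The boundary condition would then give $w\equiv0$ for $t\le t_0$, so the initial datum would be zero. At a zero of $v$ on $\{y=0\}$, Hopf's lemma \cite[Chapter 3]{PW} gives $\partial_yv>0$, contradicting $-d\partial_yv=w\ge0$. Finally, a zero of $w$ would be a minimum, where $0\ge\partial_tw-D\partial_{xx}w=\mu v>0$.
\end{proof}

\section{Long time behaviour}

We first show that the densities cannot stay above the steady state. The profile $1+e^{-\beta y}$ used for this also appears in \cite{GMZ}.

\begin{proposition}\label{upper}
As $t\to+\infty$, $\limsup\,\sup_\R w\le1$ and $\limsup\,\sup_{\ol\Omega}v\le1$.
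\end{proposition}

\begin{proof}
Let $\theta>1$. As $v$ is bounded, there is $\rho>0$ such that $f(v)\le-\rho(v-\theta)$ wherever $v\ge\theta$. Choose $\beta,\sigma>0$ with $\sigma+d\beta^2\le\rho$ and $\sigma(2+d\beta)\le\mu d\beta$. Then
\[
(\ol w,\ol v):=e^{-\sigma t}\,(2+d\beta,\ 1+e^{-\beta y})
\]
is a supersolution of $(L_{-\rho})$. For large $M$, the pair $(w-\theta-M\ol w,\ v-\theta-M\ol v)$ is a subsolution of $(L_{-\rho})$, nonpositive at $t=0$. Apply Proposition \ref{mp}, then let $t\to+\infty$ and $\theta\to1$.
\end{proof}

Next, a small density spread over a large box grows to nearly $1$. For $\omega>0$ and $\eta\in(0,\pi/2)$, set
\begin{equation}\label{S}
S(x,y):=\cos(\omega x)\sin(\omega y+\eta)\qquad\text{if }|\omega x|\le\pi/2,\ \ 0\le\omega y\le\pi-\eta,
\end{equation}
and $S:=0$ elsewhere in $\ol\Omega$.

\begin{proposition}\label{growth}
Let $\theta\in(0,1)$ and $Y>0$. There is $R>0$, and for every $\kappa>0$ there is $T>0$, such that the following holds for all $x_0\in\R$ and $s\ge0$. If
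\begin{equation}\label{seed}
w(x,s)\ge\kappa,\quad v(x,y,s)\ge\kappa\qquad\text{for }|x-x_0|\le R,\ \ 0\le y\le R,
\end{equation}
then $w(x_0,t)\ge\theta^3$ and $v(x_0,y,t)\ge\theta^3$ for $0\le y\le Y$ and $t\ge s+T$.
\end{proposition}

\begin{proof}
Let $\rho:=\inf_{0<\xi\le\theta}f(\xi)/\xi>0$, $\eta:=\arcsin\theta$ and $\gamma:=\theta-d\omega\cos\eta$. Fix $\omega$ so small that $\gamma\ge\theta^2$, that $S(0,y)\ge\theta^2$ on $[0,Y]$, and that
\[
(1+D)\omega^2\gamma\le\mu d\omega\cos\eta,\qquad(1+2d)\omega^2\le\rho.
\]
Given $t_1\ge s+T$, define for $t\in[s,t_1]$
\[
(\ul w,\ul v):=e^{\omega^2(t-t_1)}\big(\gamma S(x-x_0,0),\ \theta S(x-x_0,y)\big).
\]
The two displayed conditions on $\omega$ are the first two subsolution inequalities for $(L_\rho)$. The third holds with equality, by the choice of $\gamma$. Also $\ul v\le\theta$. Take $R:=\pi/\omega$, and $T>0$ with $e^{-\omega^2T}\le\kappa$. Then \eqref{seed} gives $(\ul w,\ul v)\le(w,v)$ at time $s$. Corollary \ref{below} gives the claim at time $t_1$.
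\end{proof}

\section{Exponential supersolutions}

Fix $c>0$. For $\alpha,\beta\in\R$ and $\gamma>0$, the pair
\begin{equation}\label{exp}
\big(\gamma e^{-\alpha(x-ct)},\ e^{-\alpha(x-ct)-\beta y}\big)
\end{equation}
is a supersolution of $(L_r)$ if and only if the following three quantities, one for each equation, are nonpositive:
\begin{equation}\label{h}
h_1:=D\alpha^2-c\alpha-\mu+\frac\mu\gamma,\qquad
h_2:=d\alpha^2+d\beta^2-c\alpha+r,\qquad
h_3:=\gamma-1-d\beta.
\end{equation}
For $c=c_*$ this is achieved by a minimiser $(\alpha,\beta)$ in \eqref{cstar}, with $\gamma=1+d\beta$. For $c<c_*$ it is impossible. Indeed, $h_2\le0$ forces $\alpha>0$, and $h_3\le0$ gives $\gamma\le1+d|\beta|$. Then $h_1,h_2\le0$ show that the expression minimised in \eqref{cstar} is at most $c$ at $(\alpha,|\beta|)$.

\begin{proof}[Proof of Theorem \ref{main}: the threshold]
We have $(r+d\alpha^2+d\beta^2)/\alpha\ge\ckpp$, with equality only at $(\alpha,\beta)=(\sqrt{r/d},0)$. Since the minimum in \eqref{cstar} is attained, $c_*\ge\ckpp$, with equality exactly when the second entry of the maximum does not exceed the first at that point. This reads $Dr/d\le2r$, that is, $D\le2d$.
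\end{proof}

When no supersolution \eqref{exp} exists, the best attempt at one provides the parameters of a subsolution.

\begin{lemma}\label{lagrange}
Let $\ckpp\le c<c_*$. There are $\alpha,k,\ell\in\R$ and $\beta,\gamma,m>0$ such that $h_1=h_2=h_3=m$ and
\begin{equation}\label{match}
c-2D\alpha=\frac{\mu\ell}\gamma,\qquad c-2d\alpha=2d\beta k,\qquad dk=-\gamma\ell.
\end{equation}
\end{lemma}

\begin{proof}
The sublevel sets of $\max(h_1,h_2,h_3)$ in $\R^2\times(0,+\infty)$ are compact: $h_2$ bounds $\alpha$ and $\beta$, then $h_3$ bounds $\gamma$ from above and $h_1$ keeps it away from $0$. So this function attains its minimum $m$, and $m>0$ because $c<c_*$.

At a minimiser, $0$ is in the convex hull of the gradients of those $h_i$ which equal $m$, for otherwise some direction would decrease all of them. Thus there are $p_1,p_2,p_3\ge0$, not all zero, such that $h_i=m$ whenever $p_i>0$, and
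\begin{equation}\label{kkt}
p_1(c-2D\alpha)+p_2(c-2d\alpha)=0,\qquad 2\beta p_2=p_3,\qquad\mu p_1=\gamma^2p_3.
\end{equation}
If $p_3=0$, then $p_1=0<p_2$, so $\beta=0$, $\alpha=c/(2d)$ and $m=h_2=r-c^2/(4d)\le0$, which is false. Hence $p_3>0$, and then $p_1,p_2,\beta>0$. In particular all three $h_i$ equal $m$. Define $\ell$ and $k$ by the first two relations in \eqref{match}. The first relation in \eqref{kkt} becomes $p_3(\gamma\ell+dk)=0$.
\end{proof}

\bio Relation \eqref{kkt} makes $c$ a weighted mean of $2D\alpha$ and $2d\alpha$, the speeds at which a packet carrying the weight $e^{-\alpha x}$ would drift on the road alone and in the field alone. As $D>2d$ here, $\ell<0<k$. In the subsolution below, the road population therefore runs ahead by the distance $|\ell|$, and the field population lags more the farther it is from the road.

\section{Asymptotic spreading}

A pair $(\Phi(x-ct),\Psi(x-ct,y))$ is a subsolution of $(L_\rho)$ when, with $z=x-ct$,
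\begin{align}
D\Phi''+c\Phi'+\mu(\Psi(z,0)-\Phi)&\ge0&&\text{where }\Phi>0,\label{road}\\
d\Delta\Psi+c\,\partial_z\Psi+\rho\Psi&\ge0&&\text{where }\Psi>0,\ y>0,\label{field}\\
d\partial_y\Psi(z,0)+\Phi-\Psi(z,0)&\ge0&&\text{where }\Psi(z,0)>0.\label{bdry}
\end{align}
We shall use the bump $b(s):=(1-s^2)_+^2$. For $|s|<1$ and $|a|\le1/8$,
\begin{equation}\label{bump}
b''(s)\ge-4b(s),\qquad b(s+a)-b(s)-ab'(s)\ge-12a^2\,b(s).
\end{equation}
The first inequality follows from $b''+4b=4s^2+4s^4$. For $|s|\ge3/4$ the second holds because $b$ is convex on each half-line of $\{|s|\ge5/8\}$. For $|s|\le3/4$ it follows from Taylor's formula, since $b(s)\ge1/6$ and $b$ is $C^{1,1}$ with $b''\ge-4$ almost everywhere.

The main step is the next lemma.

\begin{lemma}\label{fast}
Let $\ckpp\le c<c_*$ and $R>0$. There are $\rho<r$ and continuous, nonnegative, compactly supported functions $\Phi,\Psi$ which satisfy \eqref{road}--\eqref{bdry} and are positive for $|z|\le R$, $0\le y\le R$.
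\end{lemma}

\begin{proof}
Take the parameters of Lemma \ref{lagrange} and $\rho:=r-m/2$. Let
\[
q(z,y):=(z+ky)^2+y^2,\qquad P:=(1-q)_+^2.
\]
In the ellipse $\{q<1\}$ we have $\Delta P=2|\nabla q|^2-2(1-q)\Delta q$. This is positive near the boundary of the ellipse, and away from that boundary $P$ has a positive lower bound. So, for some $K>0$,
\begin{equation}\label{P}
\Delta P\ge-KP,\qquad k\partial_zP-\partial_yP=4y(1-q)\qquad\text{in }\{q<1\},
\end{equation}
the identity being a direct computation. For $\e>0$ with $\e|\ell|\le1/8$, set $\phi(z,y):=P(\e z,\e y)$, $\chi(z):=\phi(z,0)=b(\e z)$, and
\[
\Phi(z):=\gamma e^{-\alpha z}\chi(z+\ell),\qquad\Psi(z,y):=e^{-\alpha z-\beta y}\phi(z,y).
\]
We check the three inequalities, each with one relation from \eqref{match}.

\smallskip
\noindent{\em The road.} Put $s=z+\ell$. The left side of \eqref{road}, divided by $\gamma e^{-\alpha z}$, is
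\begin{align*}
&D\chi''(s)+(c-2D\alpha)\chi'(s)+\Big(h_1-\frac\mu\gamma\Big)\chi(s)+\frac\mu\gamma\chi(s-\ell)\\
&\qquad=m\chi(s)+D\chi''(s)+\frac\mu\gamma\big[\chi(s-\ell)-\chi(s)+\ell\chi'(s)\big].
\end{align*}
By \eqref{bump}, this is at least $(m-4D\e^2-12\mu\ell^2\e^2/\gamma)\chi(s)$ where $\chi(s)>0$.

\smallskip
\noindent{\em The field.} The left side of \eqref{field}, divided by $e^{-\alpha z-\beta y}$, is
\begin{align*}
&d\Delta\phi+(c-2d\alpha)\partial_z\phi-2d\beta\partial_y\phi+(h_2+\rho-r)\phi\\
&\qquad=\frac m2\phi+d\Delta\phi+2d\beta\,(k\partial_z\phi-\partial_y\phi).
\end{align*}
By \eqref{P} and $\beta>0$, this is at least $(m/2-dK\e^2)\phi$ where $\phi>0$.

\smallskip
\noindent{\em The exchange.} By \eqref{P}, $\partial_y\phi(z,0)=k\chi'(z)$. The left side of \eqref{bdry}, divided by $e^{-\alpha z}$, is therefore
\[
dk\chi'(z)+(h_3-\gamma)\chi(z)+\gamma\chi(z+\ell)
=m\chi(z)+\gamma\big[\chi(z+\ell)-\chi(z)-\ell\chi'(z)\big].
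\]
By \eqref{bump}, this is at least $(m-12\gamma\ell^2\e^2)\chi(z)$ where $\chi(z)>0$.

\smallskip
For small $\e$, the three lower bounds are positive, and $\Phi,\Psi>0$ for $|z|\le R$, $0\le y\le R$.
\end{proof}

Below the KPP speed, the field suffices to drive the propagation.

\begin{lemma}\label{slow}
The conclusion of Lemma \ref{fast} also holds for $0<c<\ckpp$.
\end{lemma}

\begin{proof}
Take $\omega>0$ with $\omega R<1$ and $\rho:=c^2/(4d)+2d\omega^2<r$. With $\eta:=\arctan(d\omega)$ in \eqref{S}, set
\[
\Psi(z,y):=e^{-cz/(2d)}S(z,y),\qquad\Phi(z):=\delta\,b(\omega z),\quad\delta>0.
\]
Then \eqref{field} holds with equality, and \eqref{bdry} holds because $d\partial_y\Psi=\Psi$ at $y=0$. On $\{|\omega z|<1\}$, the function $\Psi(z,0)$ has a positive lower bound while $\Phi,\Phi',\Phi''$ are $O(\delta)$. So \eqref{road} holds for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: spreading]
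Since $(u,v)$ may be reflected in $x$, it is enough to consider $x\ge0$.

Let $(\ol w,\ol v)$ be the supersolution \eqref{exp} with speed $c_*$, for which $\alpha>0$, $\beta\ge0$ and $\gamma\ge1$. The initial datum being compactly supported, $(w,v)\le M(\ol w,\ol v)$ at $t=0$ for some $M$. As $f(v)\le rv$, Proposition \ref{mp} applied to the difference extends this to all times. Thus $w,v\le M\gamma e^{-\alpha(c-c_*)t}$ for $x\ge ct$, which proves the first statement.

Now let $0\le c<c'<c_*$, $Y>0$ and $\theta\in(0,1)$. Take $R$ from Proposition \ref{growth}, and then $\rho,\Phi,\Psi$ from Lemma \ref{fast} or \ref{slow} for the speed $c'$. Since $\rho<f'(0)$, we have $f(\xi)\ge\rho\xi$ on some interval $[0,\delta]$. By Lemma \ref{positive}, there is $a>0$ such that $a\Psi\le\delta$ and $a(\Phi,\Psi)$ lies below $(w,v)$ at time $1$. Corollary \ref{below} yields
\[
w(x,1+\tau)\ge a\Phi(x-c'\tau),\qquad v(x,y,1+\tau)\ge a\Psi(x-c'\tau,y)\qquad(\tau\ge0).
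\]
Hence \eqref{seed} holds for every $x_0\ge0$ at time $s=1+x_0/c'$, with $\kappa>0$ independent of $x_0$. Let $T$ be the corresponding delay. For large $t$, every $x_0\in[0,ct]$ satisfies $s+T\le1+T+ct/c'\le t$. Proposition \ref{growth} then gives
\[
w(x_0,t)\ge\theta^3,\quad v(x_0,y,t)\ge\theta^3\qquad\text{for }0\le x_0\le ct,\ \ 0\le y\le Y.
\]
Since $\theta<1$ is arbitrary, this and Proposition \ref{upper} prove the second statement.
\end{proof}

\section{The large diffusion limit}

\begin{proof}[Proof of Theorem \ref{main}: the limit]
Substituting $\alpha=a/\sqrt D$ in \eqref{cstar} gives
\[
\frac{c_*}{\sqrt D}=\min_{a>0,\ \beta\ge0}\ \frac1a\max\Big\{r+\frac{da^2}D+d\beta^2,\ a^2-\frac{\mu d\beta}{1+d\beta}\Big\}.
\]
The right side is nonincreasing in $D$. It is bounded from below by
\[
\min_{a>0}\max\Big\{\frac ra,\ a-\frac\mu a\Big\}=\frac r{\sqrt{r+\mu}}>0.
\]
It therefore has a finite positive limit as $D\to+\infty$.
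\end{proof}

\section{Conclusion}

The spreading speed is decided by the three algebraic quantities \eqref{h}. If they can be made nonpositive together, an exponential bounds the solution from above. If not, a compactly supported subsolution travels at the speed $c$. Above the KPP speed, the optimality conditions for their maximum are exactly what cancels the first order terms created by cutting off the exponential, and the remaining errors are of second order in the inverse width of the cut-off. The threshold $D=2d$ and the growth like $\sqrt D$ are then read from \eqref{cstar}.

\end{document}
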